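# Untangling Temporal Graphs with Few Long Intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Network Untangling asks for an activity interval for each vertex of a temporal graph, such that every temporal edge has an active endpoint. Dondi and Lafond proved that minimizing the total span of the intervals is fixed-parameter tractable in the total span. We show that a much smaller parameter suffices: the number $q$ of vertices with positive span. The spans themselves may be arbitrary numbers written in binary. More generally, if intervals of span at most $\ell$ are free and at most $q$ intervals may be longer, the problem is FPT in $q+\ell$. This extends tractability to the maximum-span formulation with $q$ exceptions. With $\ell$ unbounded the problem is W[1]-hard in $q$, and for $\ell=0$ it has no polynomial kernel in $q$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. The algorithm is randomized. It combines iterative compression, a new branching lemma that leaves almost every vertex with a short list of timestamps, and a reduction to Generalized Digraph Pair Cut.

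## 1 Introduction

A temporal graph records the moments at which members of a fixed set of entities interact. Vertex Cover has been carried over to this model in several ways [1, 15]. We study the version that Rozenshtein, Tatti and Gionis [15] named Network Untangling. Each entity receives periods of activity, and each interaction must occur while one of its two participants is active. These periods summarize the network, so they should be short. The *span* of an interval $[l,r]$ is $r-l$.

There are four formulations. A vertex may have one interval or several, and one may minimize the total span or the largest span. With two intervals per vertex, it is NP-hard to decide whether all spans can be $0$, even on three timestamps [5]. With one interval, the largest span can be minimized in polynomial time [15]. Minimizing the total span, the problem MinTimelineCover, is NP-hard [15], already on two timestamps [5]. Other parameterizations, such as the number of vertices and the lifetime, are studied in [5, 7].

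Dondi and Lafond [4] solved MinTimelineCover in time $O^*(2^{5k\log k})$, where $k$ is the total span, for any number of timestamps. They asked whether their approach extends to the other formulations.

The total span is a fragile parameter. Recording time in seconds instead of minutes multiplies it by sixty without changing the problem. A single entity that is active throughout makes it as large as the lifetime of the network. It is therefore natural to ask what makes the problem hard: the length of the intervals, or only the number of intervals that have any length.

**Our contributions.** We show that only the number matters. Fix a threshold $\ell\ge0$ and call a vertex *long* if its span exceeds $\ell$. The problem Long Timeline Cover asks for a cover with at most $q$ long vertices, whose spans sum to at most $k$. For $\ell=0$ and $q=k$ this is MinTimelineCover. For $q=0$ it is the maximum-span formulation.

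Let $\Delta$ be the largest number of timestamps at which one vertex has edges within an interval of span $\ell$. Thus $\Delta\le\ell+1$.

**Theorem 1.** *Long Timeline Cover has a randomized algorithm with running time $2^{(q+\Delta)^{O(1)}}N^{O(1)}$, where $N$ is the input length and all numbers are written in binary. It returns only valid solutions, and it finds one with probability at least $2/3$ if one exists.*

For $\ell=0$ we have $\Delta=1$. By binary search on $k$, we can then minimize the total span among covers with at most $q$ vertices of positive span in time $2^{q^{O(1)}}N^{O(1)}$. Since a cover of total span $k$ has at most $k$ such vertices, this contains the tractability result of [4].

For $\ell>0$, Theorem 1 handles the maximum-span formulation with $q$ exceptional vertices, over an unbounded time domain. The formulations with several intervals are NP-hard already for $q=\ell=0$, as recalled above. Two lower bounds complete the picture.

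**Theorem 2.** *If $\ell$ is part of the input, Long Timeline Cover is W[1]-hard parameterized by $q$.*

**Theorem 3.** *For $\ell=0$, Long Timeline Cover has no polynomial kernel parameterized by $q$, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

The gain of Theorem 1 is in the parameter. We do not obtain a single-exponential or a deterministic algorithm, and when measured by the total span our bound is worse than that of [4].

The closest earlier results are the following. For $\ell=0$, if the spans are ignored and only $q$ is minimized, the problem is variable deletion for two-fan constraints, which is FPT by LP-based branching [8]. That method moves deletions to canonical positions, which does not preserve spans. Kim, Kratsch, Pilipczuk and Wahlström proved that Weighted Almost 2-SAT is FPT using flow-augmentation [9, 10]. Its variable-deletion form is a special case of our problem (Section 4), and our last step uses their main algorithm.

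**Overview of the algorithm.** As in [4], we use iterative compression [14] to obtain a default cover of all but a few vertices. The consequences of departing from the default are described by reachability in a digraph, in the manner of Digraph Pair Cut [12].

One would like to treat a long vertex as a single weighted deletion and apply [10]. That result requires each deletion to affect a bounded number of Boolean variables. A vertex, however, may have edges at arbitrarily many timestamps, and making it long removes all conflicts among those in its interval.

Our main step, Lemma 8, removes this obstacle. It identifies some of the long vertices. Outside these and the compression set, it gives every vertex a list of $O(q\Delta^2)$ timestamps, and one solution respects all the lists at once. Like the enumeration of important separators [3, 13], it branches so that a maximum flow increases. It never moves the sought cut, however, so it is compatible with weights. The remaining $O(q)$ vertices are encoded by paths, and the result of [10] then applies.

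## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. A *temporal graph* $G=(V_B,E,\mathcal T)$ has a set $V_B$ of base vertices, a time domain $\mathcal T=[T]$, and a set $E$ of temporal edges $u_tv_t$, where $u\neq v$ are base vertices and $t\in\mathcal T$. It is given by the list of its temporal edges. For $W\subseteq V_B$, the graph $G-W$ is obtained by removing $W$ and the incident edges.

Let $\theta(v)$ be the set of timestamps at which $v$ has an edge. We discard vertices with $\theta(v)=\emptyset$. For a finite set $Y$ of integers, let $sp(Y)=\max Y-\min Y$, with $sp(\emptyset)=0$.

**Definition 4.** A *temporal cover* $X$ assigns a set $X(v)\subseteq\mathcal T$ to every base vertex, so that $t\in X(u)\cup X(v)$ for every temporal edge $u_tv_t$. Two timestamps are *far* if they differ by more than $\ell$. A vertex is *long* if $X(v)$ contains two far timestamps, and *short* otherwise. The *cost* of $X$ is the sum of $sp(X(v))$ over the long vertices.

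We may replace $X(v)$ by the smallest interval containing it, intersect it with $\theta(v)$, or add one timestamp if it is empty. Each operation preserves the cover and increases no span. So this definition is equivalent to the usual one with intervals.

**Problem 1** (Long Timeline Cover).
**Input:** A temporal graph $G$ and integers $\ell,q,k\ge0$.
**Question:** Does $G$ have a temporal cover of cost at most $k$ with at most $q$ long vertices?

We call such a cover a *solution*. Note that a subset of $\theta(v)$ with no two far elements has size at most $\Delta$.

The target of our reduction is the following problem from [10].

**Problem 2** (Generalized Digraph Pair Cut).
**Input:** A digraph with nodes $s$ and $z$; a collection of unordered pairs of nodes, called *clauses*; pairwise disjoint *bundles*, each a set of arcs and clauses with a positive integer weight; integers $\kappa$ and $\omega$.
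**Question:** Is there a feasible set of arcs?

Feasibility is defined as follows. Arcs and clauses in no bundle are *crisp*. Given a set $Z$ of non-crisp arcs, a node is *reached* if it is reachable from $s$ after deleting $Z$. The set $Z$ *violates* the arcs it contains, the clauses whose two nodes are reached, and the bundles with a violated member. It is *feasible* if $z$ is not reached, no crisp clause is violated, and at most $\kappa$ bundles are violated, of total weight at most $\omega$.

The *graph of a bundle* has as vertices the nodes that occur in the bundle, other than $s$ and $z$. Two of them are adjacent if an arc or clause of the bundle joins them. An instance is *$b$-bounded* if each bundle involves at most $b$ nodes. It is *$2K_2$-free* if, in the graph of each bundle, any two disjoint edges are joined by an edge.

**Theorem 5** ([10]; see also [11]). *There is a randomized polynomial-time algorithm for $b$-bounded $2K_2$-free instances of Generalized Digraph Pair Cut that never accepts a no-instance and accepts a yes-instance with probability $2^{-\mathrm{poly}(\kappa,b)}$.*

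The following search version is derived in the appendix.

**Lemma 6.** *Given such a yes-instance of length $N$, a feasible set can be found with probability at least $1/2$ in time $2^{\mathrm{poly}(\kappa,b)}N^{O(1)}$.*

## 3 An FPT Algorithm

The algorithm has three parts: iterative compression, the computation of short lists of timestamps, and the reduction to Problem 2.

### Iterative Compression

We first solve the following restricted problem.

**Problem 3** (Restricted Long Timeline Cover).
**Input:** An instance $(G,\ell,q,k)$, a set $W\subseteq V_B$ with $|W|\le q+1$, and a temporal cover $D$ of $G-W$ with no long vertex.
**Output:** A solution of $(G,\ell,q,k)$, if one exists.

Let $O=V_B\setminus W$. For $v\in O$ we assume $D(v)\subseteq\theta(v)$, so $|D(v)|\le\Delta$. We regard $D(v)$ as the default activity of $v$.

We define a digraph $H$ with a source $s$. Informally, reaching its node $v_t$ means that $v$ must be active at time $t$. Reaching $a_{w,t}$, $b_{w,t}$ or $y_{v,t}$ means that the vertex in question is not active at time $t$.

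1. For $w\in W$ with $\theta(w)=\{t_1<\dots<t_m\}$, add the paths $s\to a_{w,t_1}\to\dots\to a_{w,t_m}$ and $s\to b_{w,t_m}\to\dots\to b_{w,t_1}$.
2. For $v\in O$, add a node $v_t$ for each $t\in\theta(v)$. For each $t\in D(v)$, add new nodes $x_{v,t},y_{v,t}$ and the arc $x_{v,t}\to y_{v,t}$. Add the arc $v_{t'}\to x_{v,t}$ whenever $t'$ and $t$ are far.
3. For each temporal edge $w_tv_t$ with $w\in W$ and $v\in O$, add the arcs $a_{w,t}\to v_t$ and $b_{w,t}\to v_t$.
4. For each $v\in O$, each $t\in D(v)$, and each temporal edge $v_tu_t$ with $u\in O$, add the arc $y_{v,t}\to u_t$.

Put $K=2(q+1)+q\Delta$. The next lemma says that some solution is described by a small cut of $H$. Its proof is in the appendix.

**Lemma 7.** *If there is a solution, then there are a solution $X$ and a set $S\ni s$ of nodes of $H$ with the following properties.*

1. *Every node of $S$ is reachable from $s$ in $H[S]$, and at most $K$ arcs leave $S$.*
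2. *For $v\in O$, we have $\{t:v_t\in S\}\subseteq X(v)\subseteq\{t:v_t\in S\}\cup D(v)$.*
3. *For $w\in W$, the set $X(w)$ is a non-empty subset of $\theta(w)$.*

### Short Lists of Timestamps

We now enclose $S$ in a set that contains few nodes $v_t$ for each $v$. The argument works in any digraph.

Let $H$ be a digraph with a source $s$ and a collection of pairs of nodes, each pair having a colour. A set $S\ni s$ is *$(K,q)$-admissible* if all its nodes are reachable from $s$ in $H[S]$, at most $K$ arcs leave $S$, and the pairs contained in $S$ have at most $q$ distinct colours. For a set $Q$ of colours, a set of nodes is *$Q$-clean* if every pair it contains has its colour in $Q$.

**Lemma 8.** *Let $K\ge1$. In time $(3K)^{K+q}|H|^{O(1)}$ one can compute a list of at most $2(3K)^{K+q}$ entries $(Q,U)$, where $U$ is a union of at most $K+1$ sets that are $Q$-clean. For every $(K,q)$-admissible set $S$, some entry satisfies $S\subseteq U$, and each colour in its set $Q$ is the colour of a pair contained in $S$.*

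*Proof.* We build a search tree on triples $(A,B,Q)$, where $A\ni s$ and $B$ are sets of nodes and $Q$ is a set of colours. The root is $(\{s\},\emptyset,\emptyset)$. Let $\lambda(A,B)$ be the maximum number of arc-disjoint paths from $A$ to $B$. We discard a triple if $A\cap B\ne\emptyset$, if $\lambda(A,B)>K$, or if $|Q|>q$.

Consider a triple that is not discarded. Let $\lambda=\lambda(A,B)$ and take arc-disjoint paths $P_1,\dots,P_\lambda$ from $A$ to $B$. Let $R$ be the digraph obtained from $H$ by reversing the arcs of these paths.

If $M\supseteq A$ and $M\cap B=\emptyset$, each $P_i$ leaves $M$ once more often than it enters. Hence

$$\#\{\text{arcs of }H\text{ leaving }M\}=\lambda+\#\{\text{arcs of }R\text{ leaving }M\}.\tag{1}$$

By Menger's theorem, (1) has two consequences. First, $R$ has no path from $A$ to $B$. Second, if $A'\supseteq A$ and $B'\supseteq B$ are disjoint and $R$ has a path from $A'$ to $B'$, then $\lambda(A',B')>\lambda$.

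For a node $x$, let $\mathrm{cl}(x)$ be the set of nodes reachable in $R$ from $A\cup\{x\}$. Call $x$ *safe* if $\mathrm{cl}(x)$ is $Q$-clean and disjoint from $B$. If $x$ is safe, then so is every node of $\mathrm{cl}(x)$. We define a set $Y$ of unsafe nodes.

- If $s$ is unsafe, let $Y=\{s\}$.
- Suppose $s$ is safe. Then the first node of each $P_i$ is safe, since it lies in $A$. Its last node is unsafe, since it lies in $B$. The safe nodes form a prefix of $P_i$, because $R$ contains $P_i$ reversed. Let $x_i$ be the last safe node of $P_i$ and $y_i$ its successor. We **output** $(Q,U)$, where
$$U=\mathrm{cl}(s)\cup\mathrm{cl}(x_1)\cup\dots\cup\mathrm{cl}(x_\lambda),$$
and let $Y=\{y_1,\dots,y_\lambda\}$.

In the second case $U$ has the required form. No arc of $R$ leaves $U$, so every arc of $H$ that leaves $U$ lies on some $P_i$. All nodes of $U$ are safe, so $U$ meets $P_i$ exactly in its safe prefix. The arcs of $H$ leaving $U$ are therefore the arcs $x_i\to y_i$.

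For each $y\in Y$ we create children as follows.

- If $\mathrm{cl}(y)$ meets $B$, create $(A\cup\{y\},B,Q)$.
- Otherwise $\mathrm{cl}(y)$ contains a pair $\{c,c'\}$ with a colour $\gamma\notin Q$. Create $(A\cup\{y\},B\cup\{c\},Q)$, $(A\cup\{y\},B\cup\{c'\},Q)$ and $(A,B,Q\cup\{\gamma\})$.

By the second consequence of (1), every child that is not discarded has a larger value of $\lambda+|Q|$. This value is at most $K+q$, and a triple has at most $3K$ children. The bounds on the list and on the running time follow.

Now let $S$ be admissible. Say that a triple *agrees* with $S$ if $A\subseteq S$, $B\cap S=\emptyset$, and every colour in $Q$ is the colour of a pair contained in $S$. The root agrees with $S$. A triple that agrees with $S$ is not discarded, since the arcs leaving $S$ separate $A$ from $B$. Take a deepest such triple.

Suppose some $y\in Y$ lies in $S$. If $\mathrm{cl}(y)$ meets $B$, the child created for $y$ agrees with $S$. Otherwise, either one of $c,c'$ is outside $S$ or $S$ contains the pair $\{c,c'\}$, and again a child agrees with $S$. This contradicts the choice of the triple, so $Y\cap S=\emptyset$.

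In particular $s$ is safe, and the triple outputs an entry $(Q,U)$. If $S$ had a node outside $U$, a path to it from $s$ in $H[S]$ would leave $U$ through some $y_i\in S$. Hence $S\subseteq U$. ∎

**Corollary 9.** *In time $K^{O(K)}N^{O(1)}$ one can compute $K^{O(K)}$ entries $(Q,\Lambda)$, where $Q\subseteq O$ and each $v\in O\setminus Q$ has a list $\Lambda(v)$ with*
$$D(v)\subseteq\Lambda(v)\subseteq\theta(v),\qquad|\Lambda(v)|\le(K+2)\Delta.$$
*If there is a solution, then for some entry there is a solution $X$ such that:*

- *every vertex of $Q$ is long;*
- *$X(v)\subseteq\Lambda(v)$ for $v\in O\setminus Q$;*
- *$\emptyset\ne X(w)\subseteq\theta(w)$ for $w\in W\cup Q$.*

*Proof.* In the digraph $H$ of the previous subsection, take the pairs $\{v_t,v_{t'}\}$ with $t,t'$ far, and give such a pair the colour $v$. Apply Lemma 8, and for each entry put $\Lambda(v)=D(v)\cup\{t:v_t\in U\}$. For $v\notin Q$, a $Q$-clean set has at most $\Delta$ nodes $v_t$, which gives the size bound.

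Take $X$ and $S$ from Lemma 7. If $S$ contains a pair of colour $v$, then $v$ is long in $X$. So $S$ is $(K,q)$-admissible, and the entry that Lemma 8 provides for $S$ has the stated properties. ∎

### Reducing to Generalized Digraph Pair Cut

Fix an entry $(Q,\Lambda)$ and a set $W'\subseteq W$, which is our guess for the long vertices of $W$. Partition the base vertices into
$$V_L=Q\cup W',\qquad V_S=W\setminus W',\qquad V_R=O\setminus Q.$$
These are the vertices guessed to be long, those guessed to be short, and the rest. We skip the choice if $|V_L|>q$. Put
$$p=2|V_L|+|V_S|,\qquad M=k+(p+1)T+1.$$

We construct a new digraph with nodes $s$ and $z$. It has a node $\bar v_t$, read as "$v$ is not active at $t$", for each $v\notin V_R$ and $t\in\theta(v)$, and for each $v\in V_R$ and $t\in D(v)$. It also has a node $v_t$ for each $v\in V_R$ and $t\in\Lambda(v)$. Arcs and clauses are crisp unless we place them in a bundle.

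1. Let $w\in V_L$ and $\theta(w)=\{t_1<\dots<t_m\}$. Using new nodes, add the paths
$$s\to a_1\to\dots\to a_m\to z,\qquad s\to b_m\to\dots\to b_1\to z.$$
The arc entering $a_i$ forms a bundle of weight $M-t_i$. The arc entering $b_i$ forms a bundle of weight $M+t_i$. Add the arcs $a_i\to\bar w_{t_i}$ and $b_i\to\bar w_{t_i}$ for all $i$, and the clauses $\{a_i,b_{i+1}\}$ for $i<m$.

2. Let $w\in V_S$ and $\theta(w)=\{t_1<\dots<t_m\}$. Choose $c\in[\min(\Delta,m)]$ uniformly at random. The *windows* of $w$ are the sets $\theta(w)\cap[t_i,t_i+\ell]$ for $i\equiv c\pmod\Delta$. They are disjoint, since each has at most $\Delta$ elements.

   Add the arc $s\to\bar w_t$ for each $t\in\theta(w)$. Add a path from $s$ to $z$, with new inner nodes, that has one arc for each window. Each window has a bundle of weight $M$, consisting of its path arc and the arcs $s\to\bar w_t$ with $t$ in the window.

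3. Let $v\in V_R$ with $\Lambda(v)\ne\emptyset$. Choose two elements of $\Lambda(v)$ independently and uniformly, and let $J(v)$ be the interval between them. For all far $t,t'\in\Lambda(v)$, add the clause $\{v_t,v_{t'}\}$, and also the arc $v_{t'}\to\bar v_t$ if $t\in D(v)$. Those of these arcs and clauses with $t,t'\in J(v)$, if there are any, form a bundle $B_v$ of weight $sp(J(v))$.

4. Consider a temporal edge $u_tv_t$. Name its ends so that $u\notin V_R$ if possible, and otherwise so that $t\in D(u)$. Then $\bar u_t$ exists.
   - If $v\notin V_R$, add the clause $\{\bar u_t,\bar v_t\}$.
   - If $v\in V_R$ and $t\in\Lambda(v)$, add the arc $\bar u_t\to v_t$.
   - If $v\in V_R$ and $t\notin\Lambda(v)$, add the arc $\bar u_t\to z$.

Finally, set $\kappa=p+q-|V_L|$ and $\omega=pM+k$. Steps 1 and 2 create $p$ paths from $s$ to $z$, which we call the *choice paths*.

**Lemma 10.** *The instance is $2K_2$-free and $(K+3)\Delta$-bounded.*

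*Proof.* A bundle from Step 1 or 2 involves at most $\Delta+3$ nodes, and its graph has at most one edge.

A bundle $B_v$ involves at most $|\Lambda(v)|+|D(v)|$ nodes, each carrying a timestamp in $J(v)$. No two elements of $D(v)$ are far. So two of these nodes are adjacent exactly when their timestamps are far.

Take two disjoint edges, with timestamps $\alpha<\beta$ and $\alpha'<\beta'$. Then
$$(\beta-\alpha')+(\beta'-\alpha)=(\beta-\alpha)+(\beta'-\alpha')>2\ell.$$
One of the two terms on the left exceeds $\ell$, so the edges are joined. ∎

**Lemma 11.** *For all guesses and random choices, a feasible set $Z$ yields a solution in polynomial time.*

*Proof.* Every choice path contains an arc of $Z$, and each bundle from Step 1 or 2 meets exactly one choice path. Such a bundle weighs at least $M-T$, and $(p+1)(M-T)>\omega$. Hence each choice path has exactly one violated bundle, and at most $q-|V_L|$ bundles $B_v$ are violated.

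Let $X(v)$ consist of the timestamps $t$ such that $\bar v_t$ exists and is not reached, or $v_t$ exists and is reached.

*$X$ is a cover.* Let $u_tv_t$ be named as in Step 4, and suppose $t\notin X(u)$. Then $\bar u_t$ is reached. If $v\notin V_R$, the crisp clause shows that $\bar v_t$ is not reached. If $v\in V_R$, then $t\in\Lambda(v)$ because $z$ is not reached, and so $v_t$ is reached. In both cases $t\in X(v)$.

*Vertices of $V_L$.* Suppose $Z$ contains the arcs entering $a_i$ and $b_j$ on the two paths of $w$. The reached inner nodes of these paths are $a_1,\dots,a_{i-1}$ and $b_{j+1},\dots,b_m$. If $j<i$, the crisp clause $\{a_j,b_{j+1}\}$ would be violated. So $i\le j$ and $X(w)=\{t_i,\dots,t_j\}$. The two bundles together weigh $2M+sp(X(w))$.

*Vertices of $V_S$.* The set $X(w)$ lies in the window whose bundle is violated. So $w$ is short, and it contributes weight $M$.

*Vertices of $V_R$.* Suppose $v$ is long, and let $t,t'$ be the two extreme elements of $X(v)$. They are far, so we may assume $t'\notin D(v)$. Then $v_{t'}$ is reached.

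If $v_t$ is reached, the clause $\{v_t,v_{t'}\}$ is violated. Otherwise $t\in D(v)$ and $\bar v_t$ is not reached, so $Z$ contains the arc $v_{t'}\to\bar v_t$. In either case the violated element is not crisp. Hence $B_v$ is violated and $t,t'\in J(v)$, which gives $sp(X(v))\le sp(J(v))$.

Thus $X$ has at most $q$ long vertices, and its cost is at most $\omega-pM=k$. ∎

**Lemma 12.** *Let $(Q,\Lambda)$ and $X$ be as in Corollary 9, and let $W'$ be the set of long vertices of $X$ in $W$. The instance has a feasible set with probability at least $((K+2)\Delta)^{-2q}\Delta^{-(q+1)}$.*

*Proof.* With at least this probability, two things hold. For each long $v\in V_R$, the endpoints of $J(v)$ are $\min X(v)$ and $\max X(v)$. For each $w\in V_S$, some window starts at $\min X(w)$, and this window contains $X(w)$ because $w$ is short.

Let $Z$ consist of the following arcs:

- for $w\in V_L$, the arcs entering $a_i$ and $b_j$, where $t_i=\min X(w)$ and $t_j=\max X(w)$;
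- for $w\in V_S$, all arcs in the bundle of the window containing $X(w)$;
- for each long $v\in V_R$, all arcs of $B_v$.

We claim that if $\bar v_t$ is reached then $t\notin X(v)$, and if $v_t$ is reached then $t\in X(v)$. For $v\notin V_R$ this follows directly from the choice of $Z$. For $v\in V_R$ we use induction on the distance from $s$.

A node $v_t$ is entered from some $\bar u_t$, where $u_tv_t\in E$. By induction $t\notin X(u)$, so $t\in X(v)$.

A node $\bar v_t$ is entered from some $v_{t'}$ with $t'$ far from $t$. By induction $t'\in X(v)$. If also $t\in X(v)$, then $v$ is long and $t,t'\in J(v)$, so this arc belongs to $Z$. Hence $t\notin X(v)$, and the claim is proved.

All choice paths are cut. If $z$ were reached through an arc $\bar u_t\to z$ of Step 4, we would have $t\in X(v)\setminus\Lambda(v)$, which is impossible. So $z$ is not reached.

The clauses of Step 1 are not violated because $i\le j$. Those of Step 4 are not violated because $X$ is a cover. A violated clause $\{v_t,v_{t'}\}$ has $t,t'\in X(v)$, so $v$ is long and the clause lies in $B_v$.

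The violated bundles are therefore one for each choice path, together with bundles $B_v$ of long vertices of $V_R$. All vertices of $V_L$ are long, so at most $\kappa$ bundles are violated. Their weight is at most $pM$ plus the cost of $X$, hence at most $\omega$. ∎

### Wrapping up

*Proof of Theorem 1.* To solve Problem 3, try every entry of Corollary 9 and every $W'\subseteq W$. Construct the instance above, apply Lemma 6, and convert any feasible set found into a solution by Lemma 11.

We have $\kappa=O(q+1)$, and Lemma 10 gives $b=(q+\Delta)^{O(1)}$. By Lemma 12, if a solution exists, one round succeeds with probability $2^{-(q+\Delta)^{O(1)}}$. Repeating within the claimed time bound reduces the failure probability to $1/(3|V_B|)$.

For Problem 1, let $G_i$ be induced by the first $i$ base vertices. A solution restricts to a solution of every induced subgraph, and $\Delta$ does not increase in a subgraph. The graph $G_1$ has no edges.

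Given a solution of $G_i$, let $W$ consist of its long vertices and the next base vertex, and let $D$ be its restriction to the other vertices. This is an instance of Problem 3 for $G_{i+1}$. If we find no solution for it, we reject. Otherwise we continue until we reach $G$. The total failure probability is at most $1/3$. ∎

## 4 Lower Bounds

Both reductions express constraints of the form
$$t\in X(u)\quad\text{or}\quad t'\in X(v),$$
where $t$ and $t'$ may differ. We call these *requirements*. Taking $u=v$ and $t=t'$ gives the requirement $t\in X(u)$.

Given a list of requirements, choose a timestamp $f$ far from all timestamps in the list. For each requirement add $q+1$ pairs of new base vertices $y,y'$, with temporal edges
$$u_ty_t,\qquad y_fy'_f,\qquad y'_{t'}v_{t'}.$$

**Lemma 13.** *Any sets $X(v)$ that satisfy the requirements extend to a temporal cover in which all new vertices have span $0$. Conversely, every temporal cover with at most $q$ long vertices satisfies the requirements.*

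*Proof.* If $t\in X(u)$, activate $y$ at $f$ and $y'$ at $t'$. Otherwise activate $y$ at $t$ and $y'$ at $f$.

Conversely, for each requirement some pair $y,y'$ consists of two short vertices. One of them is active at $f$ and so cannot cover its other edge. That edge is covered by $u$ or by $v$. ∎

For $\ell=0$, give a Boolean variable of weight $c$ the timestamps $1$ and $1+c$, standing for its two literals. Clauses become requirements, and covering both timestamps corresponds to deleting the variable at cost $c$. Thus our problem contains the variable-deletion form of Weighted Almost 2-SAT.

*Proof of Theorem 2.* We reduce from the following problem. Given an undirected graph $\Gamma$, non-adjacent vertices $s,z$, and integers $q$ and $2\le L\le|V(\Gamma)|$, delete at most $q$ vertices other than $s,z$ so that no $s$–$z$ path with at most $L$ edges remains. This is W[1]-hard parameterized by $q$ [6].

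Take the vertices of $\Gamma-\{s,z\}$ as base vertices, and set $\ell=L$ and $k=2Lq$. Apply Lemma 13 to these requirements:

- $1\in X(v)$ for every neighbour $v$ of $s$;
- $2L\in X(v)$ for every neighbour $v$ of $z$;
- $t+L+1\in X(v)$ or $t+1\in X(u)$, for every ordered pair $(v,u)$ of adjacent base vertices and every $1\le t\le L-2$.

Suppose $C$ is a valid deletion set. Let $X(v)=[1,2L]$ for $v\in C$. For $v\notin C$, let $d_v$ be the minimum of $L$ and the distance from $s$ to $v$ in $\Gamma-C-z$, and let $X(v)=[d_v,d_v+L]$.

Outside $C$, neighbours of $s$ have $d_v=1$ and neighbours of $z$ have $d_v=L$. So the first two kinds of requirement hold. For the third kind, $t+L+1\notin X(v)$ implies $v\notin C$ and $d_v\le t$. Then $u\in C$ or $d_u\le t+1$, and in both cases $t+1\in X(u)$. Only the vertices of $C$ are long, and the cost is at most $k$.

Conversely, let $X$ be a solution. Suppose $s,v_1,\dots,v_m,z$ is a path with $m\le L-1$ whose inner vertices are all short. We have $1\in X(v_1)$. If $j\in X(v_j)$ and $j<m$, then $j+L+1\notin X(v_j)$, so $j+1\in X(v_{j+1})$. Hence $X(v_m)$ contains both $m$ and $2L$, which are far, a contradiction. So the long vertices of $\Gamma$ form a valid deletion set. ∎

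Theorem 3 follows from a cross-composition of Clique, given in the appendix.

## 5 Conclusion

With one interval per vertex, minimizing the total span is fixed-parameter tractable in the number of vertices with positive span, whatever the lengths of their intervals. The same holds when intervals up to a bounded span are free, and it fails, unless $\mathrm{FPT}=\mathrm{W}[1]$, when that bound is part of the input.

Three questions remain.

1. Can the case $\ell=0$ be solved in time $2^{O(q)}N^{O(1)}$? This would give the same bound for the variable-deletion form of Weighted Almost 2-SAT.
2. Can the number of long vertices be approximated within a constant factor in FPT time when $\ell$ is unbounded?
3. Does Lemma 8 allow other weighted deletion problems over unbounded domains to be reduced to bounded ones?

## Appendix

### Proof of Lemma 6

Repeat the algorithm of Theorem 5 often enough that all the answers below are correct with probability at least $1/2$. Consider the bundles in turn. Make the members of a bundle crisp whenever the instance remains positive after doing so.

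At the end there is a feasible set $Z_0$. It violates every remaining bundle, since otherwise that bundle would have been made crisp. Let $Z$ consist of all arcs of the remaining bundles. Since $Z\supseteq Z_0$, no additional node is reached and no additional bundle is violated. So $Z$ is feasible, and we return it after checking this. ∎

### Proof of Lemma 7

Let $X_0$ be a solution. We may assume that every $X_0(v)$ is the intersection of $\theta(v)$ with an interval, and that $X_0(w)\ne\emptyset$ for $w\in W$. Let $F$ consist of the following arcs of $H$:

- for $w\in W$, the arcs entering $a_{w,\min X_0(w)}$ and $b_{w,\max X_0(w)}$;
- for each long $v\in O$, the arcs $x_{v,t}\to y_{v,t}$ with $t\in D(v)\cap X_0(v)$.

Then $|F|\le K$. Let $S$ be the set reachable from $s$ in $H-F$. Property 1 holds. For $w\in W$ and $t\in\theta(w)$, we have $t\notin X_0(w)$ exactly when $a_{w,t}\in S$ or $b_{w,t}\in S$.

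We show by induction on the distance from $s$ in $H-F$ that
$$v_t\in S\ \Rightarrow\ t\in X_0(v),\qquad y_{v,t}\in S\ \Rightarrow\ t\notin X_0(v).$$
A node $v_t$ is entered from a node witnessing that the other end of a temporal edge at time $t$ is inactive. So $t\in X_0(v)$.

A node $y_{v,t}$ is reached through $v_{t'}\to x_{v,t}\to y_{v,t}$, where $t'\in X_0(v)$ is far from $t$. If $t\in X_0(v)$, then $v$ is long and the last arc lies in $F$. So $t\notin X_0(v)$.

Define $X(w)=X_0(w)$ for $w\in W$, and for $v\in O$ let
$$X(v)=\{t:v_t\in S\}\cup\{t\in D(v):y_{v,t}\notin S\}.$$
Properties 2 and 3 are immediate.

We check that $X$ is a cover. Edges inside $W$ are covered as in $X_0$. For an edge $w_tv_t$ with $w\in W$, $v\in O$ and $t\notin X(w)$, we have $v_t\in S$. For an edge $u_tv_t$ inside $O$, we may assume $t\in D(v)$. Either $y_{v,t}\notin S$ and $t\in X(v)$, or $y_{v,t}\in S$ and then $u_t\in S$.

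It remains to show that, for $v\in O$, either $X(v)\subseteq X_0(v)$ or $v$ is short in $X$. This implies that $X$ is a solution.

Let $t^*$ be any element of $X(v)\setminus X_0(v)$. Then $t^*\in D(v)$ and $y_{v,t^*}\notin S$. The arc entering $y_{v,t^*}$ is not in $F$, so $x_{v,t^*}\notin S$. Hence no $t$ with $v_t\in S$ is far from $t^*$. No element of $D(v)$ is far from $t^*$ either. So $t^*$ is far from no element of $X(v)$.

The elements of $X(v)\cap X_0(v)$ all lie on the same side of $t^*$, because $X_0(v)$ is the intersection of $\theta(v)$ with an interval that misses $t^*$. They are all within $\ell$ of $t^*$, so no two of them are far. Thus $v$ is short in $X$. ∎

### Proof of Theorem 3

By [2], it suffices to combine instances of an NP-hard problem, all from one class of a polynomial equivalence relation, into one instance that is positive exactly when some input is. The construction must take polynomial time, and its parameter must be polynomial in the largest input size.

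Take Clique instances $\Gamma_1,\dots,\Gamma_r$, each with $n$ vertices, $m$ edges and target size $c$, where $c\ge4$ and $m\ge\binom c2$. Build a digraph with node layers $V_1,E_1,\dots,V_r,E_r$, where $V_i=V(\Gamma_i)$ and $E_i=E(\Gamma_i)$. Add an arc from $v\in V_i$ to $e\in E_i$ whenever $v\in e$, and add all arcs from $E_i$ to $V_{i+1}$.

Give the nodes of each $V_i$ weight $m+1$ and those of each $E_i$ weight $1$. Set
$$q=c+m-\tbinom c2,\qquad k=c(m+1)+m.$$
Call a set $C$ of nodes a *cut* if it meets every path from $V_1$ to $E_r$.

We claim that a cut of size at most $q$ and weight at most $k$ exists exactly when some $\Gamma_i$ has a $c$-clique. Such a clique, together with the edges of $\Gamma_i$ not inside it, is such a cut.

Conversely, a cut $C$ must contain an end of every arc from $V_i$ to $E_i$ for some $i$, since otherwise surviving arcs concatenate into a path. Let $A=C\cap V_i$, and let $e(A)$ be the number of edges inside $A$. The weight bound gives $|A|\le c$. The size bound gives $|A|+m-e(A)\le q$, that is,
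$$e(A)-|A|\ge\tbinom c2-c.$$
Since $c\ge4$, we have $\binom a2-a<\binom c2-c$ for $0\le a<c$. So $|A|=c$ and $A$ is a clique.

Now take the nodes as base vertices, with $\ell=0$, and let $o(x)$ be one plus the weight of $x$. Apply Lemma 13 to these requirements:

- $1\in X(x)$ for $x\in V_1$;
- $o(x)\in X(x)$ for $x\in E_r$;
- $o(x)\in X(x)$ or $1\in X(y)$, for each arc $x\to y$.

Given a cut $C$, let $X(x)=[1,o(x)]$ for $x\in C$. Let $X(x)=\{1\}$ if $x$ is reachable from $V_1$ by a path avoiding $C$, and $X(x)=\{o(x)\}$ for all other nodes. The requirements hold. The long vertices are those of $C$, and their spans equal their weights.

Conversely, given a solution, let $C$ consist of the nodes $x$ with $1,o(x)\in X(x)$. It has size at most $q$ and weight at most $k$. Along a path from $V_1$ to $E_r$ that avoids $C$, the requirements force $1\in X(x)$ at every node. The last node would then belong to $C$, a contradiction. So $C$ is a cut.

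The construction takes polynomial time and $q\le m$, which completes the proof. ∎
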